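# Stars and one Fano plane: a short proof that additive codes attain the Griesmer bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kurz proved that additive quaternary codes of any fixed dimension attain the Griesmer bound once the minimum distance is large. We prove this in half a page, using one explicit integer combination of lines. The same argument works over every finite field. As supplements, we treat dimension 3.5 by hand, correcting one stated value, and give a computer-free proof of the sharp threshold in dimension 4.

## 1. Introduction

An *additive quaternary code* of dimension $r/2$ is a subgroup of $\mathbb F_4^n$ of order $2^r$. Let $n_{r/2}(s)$ be the largest length $n$ of such a code with minimum distance $n-s$. Fix $r\ge3$ and put
$$\varphi(d)=\sum_{i=1}^{r-2}\lceil d/2^i\rceil,\qquad G(d)=d+\lceil\varphi(d)/3\rceil,\qquad N_r(s)=s+\max\{d:\varphi(d)\le 3s\}.$$

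Griesmer's bound [5] says that a binary linear $[n,k,d]$ code has $n\ge g(k,d):=\sum_{i=0}^{k-1}\lceil d/2^i\rceil$. Concatenating an additive code with the binary $[3,2,2]$ code gives a $[3n,r,2d]$ code. Since $g(r,2d)=3d+\varphi(d)$, we obtain the known bounds
$$n\ge G(d)=\lceil g(r,2d)/3\rceil,\qquad n_{r/2}(s)\le N_r(s).\tag{1}$$

The main general theorem of Kurz [8, Theorem 3.14 and Corollary 3.15] is that these bounds are eventually exact.

**Theorem 1.** *For all sufficiently large $d$, an additive quaternary code of length $n$, dimension $r/2$ and minimum distance $d$ exists if and only if $n\ge G(d)$. Consequently $n_{r/2}(s)=N_r(s)$ for all sufficiently large $s$.*

**Previous work.** The analogue for linear codes is due to Solomon and Stiffler [10]. Kurz's proof builds vector space partitions from maximum rank distance codes. It develops a calculus of partitionable multisets, with cases according to parity, and then corrects for the surplus in (1). His extension to all finite fields [9] builds on the same tools. These are the only proofs I know.

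Dimensions at most 3 were settled in [1], and dimension 3.5 for $s\notin\{6,7,12\}$ in [6] and the work cited there. Kurz [8] treats the remaining cases and dimension 4 using computer searches.

**What is new.** Section 2 is a complete proof of Theorem 1, independent of the later sections. It uses no rank metric codes, partitions, spreads or parity cases. It also gives Kurz's partition theorem and the general theorem of [9].

Two ingredients are old. The digit expansion is that of Solomon and Stiffler. Adding all blocks to make a signed design nonnegative is a standard device, going back to Graver–Jurkat and Wilson, and is also used in [8]. The new step is to use lines through a single point and repair the error inside one Fano plane.

Sections 3 and 4 give hand proofs of two supplements.

**Theorem 2.** *We have $n_{3.5}(s)=7,12,17,22,25$ for $s=3,4,5,6,7$, and $n_{3.5}(s)=N_7(s)$ for $s\ge8$.*

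**Theorem 3.** *We have $n_4(s)=N_8(s)$ for $s\ge30$, whereas $n_4(29)=113<N_8(29)$.*

Theorem 2 is [8, Theorem 4.1] with one correction: the formula stated there gives $n_{3.5}(7)=27$, which is impossible. Theorem 3 is the part $s\ge29$ of [8, Theorem 4.2]. I do not reprove the finitely many values $n_4(s)$ with $s\le28$.

## 2. Proof of Theorem 1

Let $V=\mathbb F_2^r$. Points and lines are subspaces of dimension 1 and 2. For an integer combination of lines $X=\sum x_LL$, define its *size* and its *weight* at a hyperplane $H$ by
$$|X|=\sum_L x_L,\qquad w_H(X)=\sum_{L\not\subseteq H}x_L .$$
If all $x_L\ge0$ and the least weight is $d>0$, then $X$ gives an additive code of length $|X|$, dimension $r/2$ and minimum distance $d$. Indeed, a line $\langle a,b\rangle$ assigns to each linear form $f$ the coordinate $(f(a),f(b))\in\mathbb F_2^2\cong\mathbb F_4$.

**Building blocks.** Fix a point $P$ and a chain $P\subset V_0\subset\dots\subset V_{r-2}=V$ with $\dim V_j=j+2$. Let the *star* $S_j$ be the sum of the lines of $V_j$ through $P$, and let
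$$F=3S_1-(\text{the sum of the seven lines of }V_1).$$
The lines of $S_j$ are the points of $V_j/P$. A hyperplane contains either one line of $V_1$ or all seven. This gives the following table.

| | size | weight if $P\subseteq H$ | weight if $P\not\subseteq H$ |
|---|---|---|---|
| $S_j$ | $2^{j+1}-1$ | $2^j$, or $0$ if $V_j\subseteq H$ | $2^{j+1}-1$ |
| $F$ | $2$ | $0$ | $3$ |

**A signed optimal code.** Given $d\ge1$, write $d=\sigma2^{r-2}-\sum_{j=0}^{r-3}e_j2^j$ with $e_j\in\{0,1\}$, and put $Y=\sigma S_{r-2}-\sum_j e_jS_j$. For $0\le i\le r-2$ we have
$$\lceil d/2^i\rceil=\sigma2^{r-2-i}-\sum_{j\ge i}e_j2^{j-i}.$$
Summing over $i$ gives $|Y|=d+\varphi(d)$. With $s=\lceil\varphi(d)/3\rceil$, set
$$\boxed{X_d=Y-sF+\bigl(3s-\varphi(d)\bigr)S_0 .}$$
We read off three facts from the table.

- The size of $X_d$ is $|Y|-2s+3s-\varphi(d)=d+s=G(d)$.
- If $P\not\subseteq H$, its weight is $|Y|-3s+3s-\varphi(d)=d$.
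- If $P\subseteq H$, its weight is at least $\sigma2^{r-2}-\sum_j e_j2^j=d$.

**Removing the signs.** Let $A$ be the sum of all lines. Each point lies on $\lambda=2^{r-1}-1$ lines. Hence $3|A|=\lambda(2^r-1)$, and $A$ has constant weight $D=\lambda2^{r-2}$. Since $g(r,2d+2D)=g(r,2d)+\lambda(2^r-1)$, we have $G(d+D)=G(d)+|A|$.

Thus $X_d+tA$ has size $G(d+tD)$ and least weight $d+tD$. For large $t$ it is nonnegative for each of $d=1,\dots,D$. So every large distance is realized at the length given by (1). Greater lengths are obtained by appending zero coordinates.

Finally, the largest $d$ with $\varphi(d)\le3s$ tends to infinity with $s$ and satisfies $G(d)\le d+s$. This gives $n_{r/2}(s)=N_r(s)$ for large $s$. ∎

### By-products

**An explicit threshold.** For $1\le d\le D$ we have $3s\le\varphi(D)<D$ and $r-2\le D/3$. All coefficients of $X_d$ are therefore at least $-(r-2)-2s>-D$. So Theorem 1 holds for $d\ge D^2$, and in particular for $d\ge2^{4r-6}$.

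**The partition theorem** [8, Theorem 3.11]. Write $U^*=U\setminus\{0\}$. *Let $\varepsilon_0,\dots,\varepsilon_{r-3}$ be integers, with $3\mid\sum\varepsilon_j|V_j^*|$ if $r$ is even. Then for some $\sigma$ the multiset $M=\sigma V^*-\sum\varepsilon_jV_j^*$ can be partitioned into lines.*

Choose $\sigma$ so that $3$ divides $|M|$. The combination $\sigma S_{r-2}-\sum\varepsilon_jS_j$ covers $M$ exactly, apart from an excess at $P$. This excess is even and divisible by 3. Now $F$ covers $P$ six times and every other point zero times. Subtract a multiple of $F$, and add a large multiple of $A$, which only increases $\sigma$.

**All finite fields** [9]. Let $r>h\ge2$, and put $[j]=(q^j-1)/(q-1)$ and $\varphi(d)=\sum_{i=1}^{r-h}\lceil d/q^i\rceil$. *For large $d$, the shortest $\mathbb F_q$-linear code over $\mathbb F_{q^h}$ with $q^r$ words and minimum distance $d$ has length $d+s$, where $s=\lceil\varphi(d)/[h]\rceil$.*

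Concatenation with the simplex code and the $q$-ary Griesmer bound give $[h]n\ge[h]d+\varphi(d)$. For the construction, replace lines by $h$-spaces, take $\dim P=h-1$ and $\dim V_j=h+j$, and use base-$q$ digits.

The star $S_j$ now has size $[j+1]$. Its weight is $q^j$ or $0$ if $P\subseteq H$, and $[j+1]$ otherwise. The combination $F=[h]S_1-(\text{all }h\text{-spaces of }V_1)$ has size $[h]-1$ and corresponding weights $0$ and $[h]$. So $Y-sF+([h]s-\varphi(d))S_0$ has size $d+s$ and least weight $d$.

If each point lies in $\lambda$ of the $h$-spaces, their sum $A$ has constant weight $D=\lambda q^{r-h}$. Adding $D$ to $d$ increases $[h]d+\varphi(d)$ by $\lambda[r]=[h]|A|$, and we finish as before.

## 3. Dimension 3.5: proof of Theorem 2

An *$(n,s)$-system* is a multiset of $n$ lines with at most $s$ in any hyperplane. The coordinates of any code give subspaces of dimension at most 2, and enlarging them to lines lowers no weight. Hence $n_{r/2}(s)$ is the largest $n>s$ for which an $(n,s)$-system exists. Parameters add under unions.

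For a multiset $M$ of vectors and a character $\chi$, put $\widehat M(\chi)=\sum_v M(v)\chi(v)$. If $M$ is the point multiset of $n$ lines, then $\ker\chi$ contains $(n+\widehat M(\chi))/4$ of them. So they form an $(n,s)$-system exactly when
$$\widehat M(\chi)\le4s-n\quad\text{for all }\chi\ne1.\tag{2}$$
For $\chi\neq1$ we have $\widehat{V^*}=-1$, and $\widehat{U^*}\ge-1$ for every subspace $U$.

### Upper bounds

We quote two results. Blokhuis and Brouwer [2] show that $n_{3.5}(3)=7$ and $n_{3.5}(4)\ge12$. By van Tilborg [11], there is no binary linear $[39,7,18]$, $[54,7,26]$ or $[78,7,38]$ code. Concatenation therefore gives $n_{3.5}(s)\le12,17,25$ for $s=4,5,7$. All other upper bounds are (1).

Here is an independent check that $n_{3.5}(7)\ne27$. Otherwise an $[81,7,40]$ code would exist. It meets the Griesmer bound, so its columns are nonzero and distinct. Ward's theorem [12] says that in a binary Griesmer code, each power of 2 dividing $d$ divides every weight. So the 127 nonzero weights have the form $w=40+8a$. The identities $\sum w=64\cdot81$ and $\sum w^2=32\cdot81\cdot82$ give $\sum a=13$ and $\sum a^2=16$, contradicting $a\equiv a^2\pmod2$.

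### A two-layer construction

Let $\Pi=\mathrm{PG}(2,4)$, and view each of its points as three vectors of $\mathbb F_4^3$. A *triple* $(x;y,z)$, with *head* $x$, consists of three points that are all equal, or distinct and collinear. They have representatives with sum zero. Multiplying these by $\mathbb F_4^*$ splits $x\times u+y\times u'+z\times u''$ into three binary lines whenever $u+u'+u''=0$.

Four collinear points $a,b,c,e$ can be *paired* by the triples $(c;a,b)$ and $(a;c,e)$. Any two of the four can serve as the heads.

**Lemma.** *Let $X,Y$ be multisets on $\Pi$. Suppose there are $t$ triples whose heads form a submultiset of $X$ and whose other entries form $Y$. Suppose also that $|X|\le s+t$ and that, for every line $\ell$ of $\Pi$,*
$$X(\ell)+Y(\ell)\le s,\qquad X(\ell)-Y(\ell)\le s-t .$$
*Then $X\times0+Y\times1\subset\mathbb F_4^3\times\mathbb F_2$ is the point multiset of an $(|X|+2t,s)$-system.*

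*Proof.* Each triple gives three lines, and each unused point of $X$ gives one. A nontrivial character of $\mathbb F_4^3$ sums to $3$ on the points of one line $\ell$ and to $-1$ on all other points. The hyperplane counts are therefore $X(\ell)+Y(\ell)$, $X(\ell)-Y(\ell)+t$ and $|X|-t$. ∎

Let $\ell_1,\dots,\ell_5$ be the lines through a point $o$. Let $m\ne m'$ be lines missing $o$ and meeting on $\ell_3$, and put $p_i=m\cap\ell_i$. In each row below, the inequalities follow because lines have five points and any two lines meet.

| $(n,s)$ | $Y$ | $X$ |
|---|---|---|
| $(32,8)$ | $\Pi-\ell_1$ | $Y$ |
| $(35,9)$ | $\Pi-o$ | $Y-m$ |
| $(40,10)$ | $\Pi-o$ | $Y$ |
| $(43,11)$ | $\Pi+o$ | $\Pi$ |
| $(46,12)$ | $X+\ell_1+\ell_2$ | $\Pi-o-p_1-p_2$ |
| $(54,14)$ | $2\Pi-\ell_1-\ell_2$ | $Y-m-m'$ |
| $(59,15)$ | $2\Pi-\ell_1-\ell_2$ | $Y-m$ |

For $s\ne12$, obtain the triples by pairing the sets $\ell_i-o$ that make up $Y$, adding $(o;o,o)$ when $s=11$. For $s=12$, use:

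- $(x;x,x)$ for the six points of $X$ on $\ell_1\cup\ell_2$, and $(p_3;p_1,p_2)$;
- pairings of $\ell_3-o$ and $\ell_4-o$, without using $p_3$ as a head;
- $(b;o,a)$, $(c;o,b)$, $(a;c,e)$, where $\ell_5=\{o,a,b,c,e\}$.

**A $(25,7)$-system.** Identify $\Pi$ with $\mathbb Z_{21}$, with lines $\{3,6,7,12,14\}+i$. Let $X$ consist of the residues not divisible by 3, except 7. Take the triples
$$(10;0,14),\ (2;0,12),\ (14;3,6),\ (13;4,8),\ (17;1,16),\ (5;2,11),$$
which determine $Y$. Multiplication by 4 preserves $X$, $Y$ and the base line. So the following nine lines verify the lemma with $s=7$, $t=6$.

| $i$ | 0 | 1 | 2 | 3 | 5 | 7 | 9 | 10 | 14 |
|---|---|---|---|---|---|---|---|---|---|
| $X(\ell)$ | 1 | 3 | 4 | 2 | 4 | 4 | 2 | 4 | 3 |
| $Y(\ell)$ | 4 | 2 | 3 | 1 | 3 | 3 | 5 | 3 | 2 |

### Two further systems

**A $(22,6)$-system.** Work in $\mathbb F_4\times\mathbb F_4^2\times\mathbb F_2$, with $\omega^2=\omega+1$. Take the anisotropic form $Q(y,y')=y^2+yy'+\omega y'^2$, and put
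$$p(x,v)=\bigl(x,\,xv,\,\operatorname{Tr}(xQ(v))\bigr),\qquad T=\{(y,y'):\operatorname{Tr}y=1\},\qquad z=(0,0,1).$$
Let $M$ consist of the 16 lines $\{p(x,v):x\ne0\}$, the set $0\times T\times\mathbb F_2$, and $z$ taken twice.

Consider the character $(x,u,c)\mapsto(-1)^{\operatorname{Tr}(\alpha x+\beta\cdot u)+\gamma c}$. It is trivial on the line indexed by $v$ exactly when $\alpha+\beta\cdot v+\gamma Q(v)=0$. For $\gamma=1$ this equation has at most five solutions. The three parts of $M$ thus contribute at most

- $4,0,-2$ if $\gamma=1$;
- $0,0,2$ if $\gamma=0$ and $\beta\ne0$;
- $-16,16,2$ if only $\alpha$ is nonzero.

So (2) holds, and it remains to partition $M$ into lines.

Put $v_0=(0,\omega^2)$, $v_1=(1,0)$, $v_2=(\omega,0)$, $v_3=(\omega^2,0)$ and $\tau=(0,1)$. Break up the eight lines indexed by the $v_i$ and $v_i+\tau$. For each $x$, join $p(x,v)$ to $p(x,v')$ for the following pairs and their translates by $\tau$:
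$$x=1:\ \{v_0,v_2\},\{v_1,v_3\};\qquad x=\omega,\omega^2:\ \{v_0,v_1\},\{v_2,v_3+\tau\}.$$
The third points of the joining lines have middle components
$$x(v+v')=(\omega,\omega^2),\ (\omega,0),\ (\omega,1),\ (\omega,\omega),\ (\omega^2,\omega),\ (\omega^2,\omega^2).$$
Translating a pair by $\tau$ changes the last coordinate of the third point by the trace of the first entry of $x(v+v')$, which is 1. So these twelve lines cover twelve distinct points of $0\times T\times\mathbb F_2$. The other four lie on two lines through $z$.

**A $(51,13)$-system.** Let $E$ be the space of even subsets of $\{1,\dots,5\}$. Let $C_1$ and $C_2$ be the sets of sides and diagonals of the pentagon. Let $C_0=\{q_1,\dots,q_5\}$, where $q_i$ is the complement of $\{i\}$. Put $B=2C_0+C_1+C_2$ and $K=\mathbb F_2^3$. Binary codes related to $B\times K$ go back to [7].

The multiset $2B$ is the sum of the five affine hyperplanes $\{e:i\in e\}$. Hence $\widehat{B\times K}\le0$ on nontrivial characters. By (2), it suffices to split $B\times K$ into a Fano plane and 51 lines.

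Fix $k\in K^*$, and write $e$ for $(e,0)$ and $e'$ for $(e,k)$. The part $B\times\{0,k\}$ consists of the plane $\{12,34,35,45,q_3,q_4,q_5\}$ and the eleven lines
$$\{23,45',q_1'\},\ \{14,35',q_2'\},\ \{15,24,q_3\},\ \{13',25',q_4\},\ \{12',34',q_5\},\ \{13,q_1',q_3'\},$$
$$\{14',q_1,q_4'\},\ \{15',q_1,q_5'\},\ \{23',q_2,q_3'\},\ \{24',q_2,q_4'\},\ \{25,q_2',q_5'\}.$$

The other six points of $K$ are the pairwise intersections of the four lines missing $k$. Regard them as the edges of a complete graph on these four lines, and orient it with no source or sink. For $j=1,2$, let each such point carry $C_0$ on its initial line and $C_j$ on its terminal line.

Each of the four lines then carries $C_0,C_0,C_j$ or $C_0,C_j,C_j$. The space $E$ has a line of each of these types: $\{q_1,q_2,12\}$, $\{q_5,12,34\}$, $\{q_1,q_3,13\}$ and $\{q_5,13,24\}$. Its five rotations partition the corresponding 15 points of $E\times K$. This gives the remaining 40 lines.

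### Completion

Subcodes of index 2 in the linear ovoid and simplex codes, $[17,4,12]_4$ and $[85,4,64]_4$, give $(17,5)$ and $(85,21)$.

The $(32,8)$-system partitions the complement of a 5-space. Apply it to the three 5-spaces between a 4-space $U$ and a hyperplane $H$. This partitions $3V^*-H^*-2U^*$. Choosing an $\mathbb F_4$-structure on $H$ in which $U$ is a subspace partitions $U^*$ and $H\setminus U$. Adding these gives $3V^*-H^*-jU^*$ for $j=0,1$, and $3V^*-jU^*$ for $j=0,1,3$. By (2), we obtain
$$(106,26),\quad(101,25),\quad(127,31),\quad(122,30),\quad(112,28).$$

For $s=16,17,18,19,22,23,24,27,29,32,33,34,37,38$, add the $(32,8)$-system to the system for $s-8$. For the rest, use $20=10+10$, $35=9+26$ and $36=10+26$. The lengths for $s=8,\dots,38$ are then

32, 35, 40, 43, 46, 51, 54, 59, 64, 67, 72, 75, 80, 85, 86, 91, 96, 101, 106, 107, 112, 117, 122, 127, 128, 133, 138, 141, 146, 149, 154.

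These are the values of $N_7(s)$. Since $N_7(s+31)=N_7(s)+127$, adding copies of the $(127,31)$-system finishes the proof. ∎

## 4. Dimension 4: proof of Theorem 3

### Constructions

For $s=29,\dots,50$, the values of $N_8(s)$ are

115, 118, 123, 128, 129, 134, 139, 144, 149, 150, 155, 160, 165, 170, 171, 174, 179, 182, 187, 192, 195, 200.

We have $N_8(s+21)=N_8(s)+85$, and the points of $\mathrm{PG}(3,4)$ form an $(85,21)$-system. So this range suffices.

If five lines of an $(n,s)$-system partition a 4-space, every hyperplane contains one of them. Deleting them leaves an $(n-5,s-1)$-system.

**Linear cases.** Take each point of $\mathrm{PG}(3,4)$ twice and fix a line spread. Remove $i\le2$ distinct planes through one spread line, and $j\le4$ other spread lines. This gives $(170-21i-5j,\ 42-5i-j)$, which settles $30\le s\le42$ and gives $(113,29)$. Adding one binary line to $(170,42)$ settles $s=43$. Adding the ovoid system $(17,5)$ to the systems for $s=41,42$ settles $s=46,47$.

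**The cases $s=48,49,50$.** Let $W_1,W_2,W_3$ be the 6-spaces between a 5-space $K$ and a hyperplane $H$. Viewed as $\mathrm{AG}(3,4)$, each $V\setminus W_i$ is a $(64,16)$-system. Their union is a $(192,48)$-system with point multiset $3V^*-H^*-2K^*$.

Pairing $\ell_1-o$ splits $(\ell_1-o)\times\mathbb F_2$ into eight lines. This set is a 5-space minus a 3-space, so we may identify it with $K\setminus E$ for a 3-space $E$. Adding these lines gives $3V^*-H^*-K^*-E^*$, a $(200,50)$-system by (2).

Choose the $\mathbb F_4$-structure for $W_1$ so that one of the eight lines is a point at infinity. Together with four affine points it partitions a 4-space. Deletion gives $(195,49)$.

**The cases $s=44,45$.** Let $U=\{0,u_1,u_2,u_3\}\cong\mathbb F_2^2$ and $\ell_3=\{o,p,a,b,c\}$. In $\mathbb F_4^3\times U$ take the signed multiset
$$M=(\Pi-2o-p)\times U+\ell_1\times\{u_2,u_3\}+\ell_2\times\{u_1,u_3\}+p\times\{u_1,u_2\}.$$
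If $\chi$ is nontrivial on $U$, then $\widehat M$ is $-2$ times the transform of $\ell_1$, $\ell_2$ or $p$. Otherwise, since $\sum\ell_i=\Pi+4o$, it is twice the transform of $3\Pi-\ell_3-\ell_4-\ell_5-p$. So $\widehat M(\chi)\le2$ for all $\chi\ne1$.

We partition $M+o\times0$ into 95 lines as follows.

- For $i=1,2$, pair $\ell_i-o$ in both layers attached to $\ell_i$, using complementary heads in layer 0.
- Across the layers $u_1,u_2,u_3$, use $(p;a,b)$, $(b;p,a)$, $(a;b,o)$, and $(x;x,x)$ for all $x\notin\{o,p,a,b\}$.
- Use each remaining point of $\Pi$ in layer 0 as a line.

Add the other 84 lines of a copy of $\mathrm{PG}(3,4)$ that has $o\times0$ as a point. The result has point multiset $M+V^*$, so it is a $(179,45)$-system. Five of these 84 lines partition a 4-space, and deletion gives $(174,44)$.

### There is no $(114,29)$-system

Suppose one exists. Its point multiset $M$ defines a binary $[342,8,\ge170]$ code. Shortening and Griesmer's bound show that a point has multiplicity at most $342-g(7,170)=2$, and a line at most $342-g(6,170)=5$. So the set $B$ of double points contains no line, and $|B|\ge342-255=87$.

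Such a set misses a hyperplane. This is a result of Davydov and Tombak [4] (see also [3]), and we include the short argument. Otherwise the triangle-free Cayley graph of $B$ on $V$ has a shortest odd cycle, of length $k\ge5$. Each vertex has at most two neighbours on this cycle, so $87k\le512$ and $k=5$. The five edge labels span a 4-space. On each of its 16 cosets they generate the Clebsch graph, whose independence number is 5. Since $B$ is independent, $|B|\le80$, a contradiction.

Let $H$ be a hyperplane missing $B$. Write $M=1-Z$ on $H^*$ and $M=2-W$ off $H$. Here $Z$ is a set, of size $z$, and $W$ is a multiset, of size $w$. Counting points gives $z+w=41$. Every line meets $H$, so $127-z\ge114$. Hence $z\le13$ and $28\le w\le41$.

A nontrivial character of $H$ has two extensions to $V$, and they give opposite values of $\widehat W$. For both, (2) says $-1-\widehat Z-\widehat W\le2$. Thus $|\widehat W|\le\widehat Z+3$. Square this and sum over the 127 nontrivial characters of $H$. Parseval's identity gives
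$$2800\le128w-w^2\le128(z+9)-(z+3)^2\le2560,$$
a contradiction. ∎

## References

1. J. Bierbrauer, S. Marcugini, F. Pambianco, Optimal additive quaternary codes of low dimension, *IEEE Trans. Inform. Theory* 67 (2021); arXiv:2007.05482.
2. A. Blokhuis, A. E. Brouwer, Small additive quaternary codes, *European J. Combin.* 25 (2004).
3. W. E. Clark, L. A. Dunning, D. G. Rogers, Binary set functions and parity check matrices, *Discrete Math.* 80 (1990).
4. A. A. Davydov, L. M. Tombak, Quasiperfect linear binary codes with distance 4 and complete caps in projective geometry, *Problems Inform. Transmission* 25 (1989).
5. J. H. Griesmer, A bound for error-correcting codes, *IBM J. Res. Develop.* 4 (1960).
6. C. Guan, J. Lv, G. Luo, Z. Ma, Combinatorial constructions of optimal quaternary additive codes, arXiv:2407.04193.
7. T. Helleseth, H. C. A. van Tilborg, A new class of codes meeting the Griesmer bound, *IEEE Trans. Inform. Theory* 27 (1981).
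8. S. Kurz, Optimal additive quaternary codes of dimension 3.5 and 4, arXiv:2410.07650.
9. S. Kurz, Additive codes attaining the Griesmer bound, arXiv:2412.14615.
10. G. Solomon, J. J. Stiffler, Algebraically punctured cyclic codes, *Inform. Control* 8 (1965).
11. H. C. A. van Tilborg, The smallest length of binary 7-dimensional linear codes with prescribed minimum distance, *Discrete Math.* 33 (1981).
12. H. N. Ward, Divisibility of codes meeting the Griesmer bound, *J. Combin. Theory Ser. A* 83 (1998).
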